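\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\ex}[1]{{\wedge}^{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Subgroups of the Monster]{The subgroups of the Monster with order divisible by a prime $p\ge 19$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson proved that the Monster has one conjugacy class of subgroups $\PSU_3(8)$.
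We extend this to a classification, up to conjugacy, of all subgroups whose order
is divisible by $19$ or by any larger prime. There are $606$ classes, of which $57$
involve $\PSU_3(8)$. No new machine computation is used.
\end{abstract}
\maketitle

\section{Introduction}
The maximal subgroups of the Monster $\MM$ are now known. One of the last steps was
Wilson's theorem \cite{U38} that all subgroups $\PSU_3(8)$ are conjugate. The remaining
cases were settled by Dietrich, Lee and Popiel \cite{DLP}; see also \cite{DLPP,DLPR}.
Much less is known about the conjugacy classes of subgroups which are not maximal.
Norton \cite{Anatomy1} classified the simple subgroups containing an $A_5$ with
$5A$-elements, and the pairs of mutual centralizers one of which has order divisible
by a prime $p\ge11$. Further simple subgroups were treated in \cite{Anatomy2} and in the
papers surveyed in \cite{survey}. Aschbacher \cite{Asch} studied the overgroups of
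non-cyclic Sylow subgroups in sporadic groups.

Wilson's proof ends in the centralizer of an element of order $19$. In this paper we
assume nothing about a subgroup except that it contains such an element, or one of
larger prime order. Call a group a \emph{$p$-core} if it is generated by elements of
order $p$.

\begin{theorem}
Let $p\ge19$ be a prime dividing $|\MM|$. The conjugacy classes of non-trivial $p$-cores
$L$ in $\MM$ are those in Tables~\ref{t1}--\ref{t3}. The classes of subgroups of order
divisible by $p$ correspond bijectively to the pairs consisting of a class of such $L$
and a class of subgroups of $N_\MM(L)/L$. Their numbers are as follows.
$$\begin{array}{c|cccccccc}
p&19&23&29&31&41&47&59&71\\\hline
\text{classes}&132&195&18&246&19&6&3&6
\end{array}$$
In all, $\MM$ has exactly $606$ classes of subgroups of order divisible by some prime
$p\ge19$. Moreover:
\begin{enumerate}
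\item Exactly $57$ classes of subgroups have a section $\PSU_3(8)$, and every such subgroup
contains a subgroup $\PSU_3(8)$. If $H\le\MM$ and $H/J\cong\PSU_3(8)$, then
$H\cong J\times\PSU_3(8)$.
\item Isomorphic quasisimple subgroups of order divisible by a prime $p\ge19$ are
conjugate, except that there are two classes of $\PSL_2(19)$.
\end{enumerate}
\end{theorem}

We use Wilson's theorem, and do not give a new proof of it. For six of the eight primes
the result is a short deduction from published lists of maximal subgroups. The main work
is for $p=23$ and $p=31$, where most of the subgroups lie inside the $2$-local subgroups
\begin{itemize}
\item $2^{2+11+22}.(M_{24}\times S_3)$,\quad $2^{5+10+20}.(S_3\times\PSL_5(2))$,\quad
$2^{10+16}.\Omega_{10}^+(2)$.
\end{itemize}
The only other prime for which $\MM$ has a non-trivial cyclic Sylow subgroup is $17$,
and we have not settled that case.

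Notation follows \cite{Atlas}. Unsubscripted normalizers and centralizers are taken in
$\MM$. In the tables, $n$ is the number of classes of $L$ covered by the row, and $h$ is
the total number of classes of subgroups that these give.

\begin{table}[ht]
\caption{\label{t1}The primes other than $23$ and $31$ ($n=1$ throughout). For each prime
add $L=\MM$, with $h=1$.}
$\begin{array}{llll|llll}
p&L&N(L)/L&h&p&L&N(L)/L&h\\\hline
19&19&9\times S_5&63&41&41&40&8\\
&\PSL_2(19)&2\times S_3&10&&3^8{:}41&8&4\\
&\PSL_2(19)&2&2&&3^8\udot\PSL_2(81)&4&3\\
&\PSU_3(8)&3\times S_5&41&&3^8\udot\Omega_8^-(3)&2&2\\
&\HN&5{:}4&6&&\PSL_2(41)&1&1\\
&\Th&S_3&4&47&47&46&4\\
&2^2\udot{}^2E_6(2)&S_3&4&&2\udot\BB&1&1\\
&2\udot\BB&1&1&59&59&29&2\\
29&29&7\times(3{:}4)&12&71&71&35&4\\
&59{:}29&1&1&&\PSL_2(71)&1&1\\
&\PSL_2(29)&2&2\\
&3\udot\Fi_{24}'&2&2
\end{array}$
\end{table}

\begin{table}[ht]
\caption{\label{t2}The prime $23$. Here $K=\PSL_2(23)$, and $G$ runs through
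$K$, $M_{23}$, $M_{24}$.}
$\begin{array}{llll|llll}
L&n&N(L)/L&h&L&n&N(L)/L&h\\\hline
23&1&11\times S_4&22&2^{11}\udot G&3&S_4&33\\
47{:}23&1&2&2&2^{12}.K&1&2^2&5\\
2^{11}{:}23&1&11\times S_4&22&2^{13}.K&2&2&4\\
2^{11}{:}23&1&11\times D_8&16&2^{1+22}.M_{23}&1&2^2&5\\
2^{1+22}{:}23&1&11\times2^2&10&{}[2^{24}].K&2&2&4\\
2^{2+11+11}{:}23&31&1&31&{}[2^{24}].M_{24},\ [2^{24}].\Co_2,\ [2^{24}].\Co_3&3&2&6\\
{}[2^{35}]{:}23&1&11\times S_3&8&{}[2^{35}].G&3&S_3&12\\
K,\ \Fi_{23}&2&S_3&8&2^{1+24}\udot\Co_1,\ 2\udot\BB,\ \MM&3&1&3\\
\SL_2(23),\ 3\udot\Fi_{24}'&2&2&4
\end{array}$
\end{table}

\begin{table}[ht]
\caption{\label{t3}The prime $31$. The non-trivial $2$-groups $Q$ are described in
Sections~\ref{sR} and~\ref{sT}.}
$\begin{array}{llll|llll}
L&n&N(L)/L&h&L&n&N(L)/L&h\\\hline
31&1&15\times S_3&18&5^3\udot\PSL_3(5),\ 5^{3+3}\udot\PSL_3(5)&2&2&4\\
Q{:}31&6&5\times S_3&48&{}[2^k].\PSL_5(2),\ k=5,15,35&3&S_3&12\\
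Q{:}31&18&10&72&{}[2^k].\PSL_5(2),\ k=10,20,25&3&2&6\\
Q{:}31&11&5&22&{}[2^k].\PSL_5(2),\ k=31,36&2&1&2\\
Q{:}31&45&1&45&\PSL_2(31)&1&2&2\\
5^3{:}31,\ 5^{3+3}{:}31&2&6&8&2^{10+16}\udot\Omega_{10}^+(2),\ 2\udot\BB,\ \MM&3&1&3\\
\Th&1&S_3&4
\end{array}$
\end{table}

\section{Existence}
The groups in the tables are either visible in known maximal subgroups or are constructed
below. We take the maximal subgroups of $\MM$ from \cite{DLP}, those of the other sporadic
groups from \cite{survey}, those of ${}^2E_6(2)$ from \cite{E6}, and those of classical
groups from \cite{Atlas,BHRD}. Each list is recalled where it is needed.

Fix a Sylow $p$-subgroup $P$ of $\MM$, which has order $p$. The group $\Gamma=N(P)/P$ is
given in \cite{Atlas,odd}, and appears in the first row for each prime. We also use the
vanishing of $H^1$ in the following cases:
\begin{itemize}
\item $\PSL_5(2)$ on the exterior powers of its natural module, and $\PSL_3(5)$ on its
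natural module and the dual \cite{Bell};
\item $M_{23}$ and $M_{24}$ on the Golay code modulo the all-ones word \cite{IS}.
\end{itemize}

\section{Strategy for the classification}
From now on a \emph{core} is a $p$-core containing $P$. If $P\le H\le\MM$, then the normal
closure $L$ of $P$ in $H$ is a core, which we call the core of $H$. Conversely, every
group between $L$ and $N(L)$ has core $L$. This gives the correspondence in the theorem.
By Sylow's theorem, two cores are conjugate in $\MM$ if and only if they lie in the same
orbit of $\Gamma$. By the Frattini argument, $N(L)/L$ is the stabilizer of $L$ in $\Gamma$,
modulo $N_L(P)/P$. Our task is therefore to find the orbits of $\Gamma$ on cores, with
their stabilizers.

\begin{lemma}\label{comp}
Let $Y{:}G$ be a split extension, with $P\le G$, where $Y$ is an abelian $p'$-group and
$C_Y(P)=1$. Then the complements to $Y$ containing $P$ correspond bijectively to the
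elements of $H^1(G,Y)$.
\end{lemma}
\begin{proof}
By Sylow's theorem each $Y$-class of complements has a member containing $P$. If $G_1$ and
$G_1^y$ both contain $P$, then $P$ and $P^y$ lie in $G_1^y$ and agree modulo $Y$. Hence
$y\in C_Y(P)=1$.
\end{proof}

In particular, if $H^1$ vanishes on every composition factor of $Y$, then every supplement
to $Y$ containing $P$ contains $G$.

\section{The primes $19$, $29$, $41$, $47$, $59$ and $71$}
The maximal subgroups of order divisible by $19$ in the relevant groups are as follows.
\begin{itemize}
\item In $\MM$: $2\udot\BB$, $2^2\udot{}^2E_6(2){:}S_3$, $S_3\times\Th$,
$(D_{10}\times\HN)\udot2$, $(A_5\times\PSU_3(8){:}3){:}2$ and $\PGL_2(19)$.
\item In $\BB$: $2\udot{}^2E_6(2){:}2$, $\Th$ and $\HN{:}2$.
\item In $\Th$: $\PSU_3(8){:}6$ and $\PGL_2(19)$.
\item In $\HN$ and in ${}^2E_6(2)$: $\PSU_3(8){:}3$.
\item In $\PSU_3(8)$ and $\PSL_2(19)$: only the normalizer of $P$.
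\end{itemize}
The cores of the three subgroups of $2\udot\BB$ are conjugate to those of the corresponding
maximal subgroups of $\MM$. The multiplier of $\PSU_3(8)$ has odd order, so all the cores
arising from this group are isomorphic to it, and are conjugate by \cite{U38}.
The $\PSL_2(19)$ in $\Th$ centralizes a maximal subgroup $S_3$ of the $A_5$ in $C(P)$.
It does not centralize this $A_5$, whose centralizer is $\PSU_3(8){:}3$. So its normalizer is
$S_3\times\PGL_2(19)$. This completes the case $p=19$.

For $p=29$ the maximal subgroups are $3\udot\Fi_{24}$, $\PGL_2(29)$ and $59{:}29$. For
$p=47$, $59$ and $71$ they are $2\udot\BB$, $59{:}29$ and $\PSL_2(71)$ respectively. In
each of the simple groups occurring here, the only maximal subgroup containing $P$ is its
normalizer. The cores are therefore as stated.

For $p=41$ we have $41{:}40$, $\PSL_2(41)$ and $3^8\udot\Omega_8^-(3).2$. The only proper
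core in $\PSL_2(41)$ is $P$. The proper cores in $\Omega_8^-(3)$ are $P$ and a single class of
$\Omega_4^-(9)\cong\PSL_2(81)$. The extension does not split over the latter group.
Indeed, an element of order $5$ in it centralizes $3^4$, so is in class $5A$, and
$\PSL_2(81)$ is excluded by Norton's classification mentioned above
\cite{Anatomy1,Anatomy2}. As $P$ is irreducible on $3^8$, every core other than $P$ in this
maximal subgroup contains $3^8$. Their normalizers follow from the fact that $P$ has
normalizers $41{:}2$, $41{:}4$ and $41{:}8$ in $\PSL_2(81)$, $\Omega_8^-(3)$ and $N(3^8)$.

\section{The subgroup $2^{2+11+22}.(M_{24}\times S_3)$}\label{sO}
Let $p=23$. Then $C(P)=P\times\Sigma$ with $\Sigma\cong S_4$. Put
$Z=O_2(\Sigma)=\{1,a,b,c\}$. The group $N(Z)=O.(M_{24}\times S_3)$, where $|O|=2^{35}$,
contains $N(P)$.

Let $\cG$ be the Golay code, $\cC$ its quotient by the all-ones word, and $\cC^*$ the even
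part of the cocode. Then $\cC$ and $\cC^*$ are dual, non-isomorphic, irreducible
$P$-modules. Let $W$ be the $2$-dimensional irreducible $\FF_2S_3$-module. For a
$2B$-element $u$ write $Q_u=O_2(C(u))\cong2^{1+24}$. We need the following facts from
Conway's construction \cite{Conway,Seysen}.
\begin{enumerate}
\item For $1\ne u\in Z$, the group $O_u=O\cap Q_u$ has index $2$ in $Q_u$. We have
$Q_a\cap Q_b=Z\times E$, with $E\cong\cC^*$ invariant under $P$. Also
$O/ZE\cong\cC\otimes W$, and its three irreducible $M_{24}$-submodules are the $O_u/ZE$.
\item If $x_d\in O_a$ and $y_d\in O_b$ represent $d\in\cC$, and $\delta\in E$, then
$$[x_d,\delta]=a^{\gen{d,\delta}},\qquad[y_d,\delta]=b^{\gen{d,\delta}},\qquad
[x_d,y_e]\equiv d\cap e\pmod Z.$$
The map $\cap:\cC\times\cC\to\cC^*$ is bilinear and alternating, with zero radical.
\item The centralizer in $O.M_{24}$ of an element of order $3$ in $\Sigma$ is a group
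$D=E\udot M_{24}$, normalized by $\Sigma$. As a $D$-module, $O_u/\gen uE\cong\cG$.
\item The quotient $Q_a/\gen a$ is $\Lb=\Lambda/2\Lambda$, where $\Lambda$ is the Leech
lattice. The image of $OD$ in $\Co_1$ is the monomial group $\cC{:}M_{24}$, and $D$ acts by
permuting coordinates.
\end{enumerate}
Bars denote images in $\Lb$. The group $C_{Q_a}(P)=C_\Sigma(a)\cong D_8$ maps onto a
$2$-space $\Lb_0$, whose stabilizer in $\Co_1$ is $M_{23}$. Its non-zero vectors have
types $4$, $2$ and $3$. The first is the image $\lambda$ of $Z$, and the second is the image
$\lambda'$ of a transposition $s\in\Sigma$. The group $[Q_a,P]\cong2^{1+22}$ is generated by
$E$ and a $P$-invariant subgroup $F\cong\cC$.

The insoluble cores in $M_{24}$ are $K=\PSL_2(23)$, $M_{23}$ and $M_{24}$. If $G$ is one
of these, let $D_G$ be its preimage in $D$. The extension $D_{M_{23}}$ is the maximal subgroup
$2^{11}\udot M_{23}$ of $\Fi_{23}$, and is non-split \cite{Atlas}.

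\begin{lemma}\label{coh}
If $Y$ is an $\FF_2K$-module with $C_Y(P)=0$, there is a natural isomorphism
$H^1(K,Y)\cong\Hom_K(\cC\oplus\cC^*,Y)$. The map $H^1(K,\cG)\to H^1(K,\cC)$ is zero.
\end{lemma}
\begin{proof}
The permutation module $\Pi$ of degree $24$ is projective, as $23{:}11$ has odd order. Its
socle is spanned by the all-ones word. Its even submodule $\Pi_0$, modulo this socle, is
$\cC\oplus\cC^*$, the two summands coming from the two quadratic residue codes. For any
module $Y$, the group $H^1(K,Y)$ is the cokernel of $\Hom_K(\Pi,Y)\to\Hom_K(\Pi_0,Y)$.
The first assertion follows.

A homomorphism $\Pi_0\to\cG$ is not injective, so it factors through $\cC\oplus\cC^*$. Since
$\cG\le\Pi$ has no non-trivial irreducible submodule, the homomorphism is zero. This proves
the second assertion.
\end{proof}

Thus $H^1(K,\cC)$ and $H^1(K,\cC^*)$ have order $2$. By Lemma~\ref{comp}, there are four
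complements containing $P$ in $OD_K/ZE$. One is the image of $D_K$. The other three are
$H_u/ZE$, say, where $H_u\le O_uD_K$ and $u=a,b,c$. In $C(a)/Q_a$, the groups $D_K$ and $H_a$
map to the permutation group $K$, while $H_b$ and $H_c$ map to the second complement $K'$ in
$\cC{:}K$.

We shall twice use a standard property of extraspecial groups (compare \cite{Griess}).
\begin{itemize}
\item[$(*)$] If $P\le G\le\Co_1$, and $G$ preserves two complementary totally singular
subspaces of $\Lb$, then $Q_a.G$ has a subgroup $\gen a.G$ containing $P$.
\end{itemize}
Indeed, $Q_a/\gen a$ acts regularly on the pairs of subgroups $2^{12}$ lifting the two
subspaces, and we take the stabilizer of a pair fixed by $P$.

\begin{lemma}\label{split}
\begin{enumerate}
\item As a $K'$-module, $\Lb=(\bar E+\gen\lambda)\oplus(\bar F+\gen{\lambda'})$, and $\bar F$ is
a submodule.
\item For distinct involutions $u,v\in Z$ there is a core $X_{uv}\cong\SL_2(23)$ in $H_u$
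with centre $\gen v$. These six groups are permuted transitively by $\Sigma$.
\item For $G=K$, $M_{23}$ or $M_{24}$, the subgroup $FZ$ is not normalized by $D_G$, and
$D_G$ does not split over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{coh}, the preimage of $K'$ in $\cG{:}M_{24}<2\udot\Co_1$ is $\SL_2(23)$. It acts
monomially, and transitively on the coordinates. Hence its character on $\Lambda$ is the
sum of the two Weil characters of degree $12$. These are complex conjugate, with values in
$\mathbb Q(\sqrt{-23})\subset\mathbb Q_2$. So $\Lambda\otimes\mathbb Q_2$ is the sum of two
totally isotropic submodules.

Now $\Lambda\otimes\mathbb Z_2$ is the sum of its isotypic components for $P$, of ranks $11$,
$11$ and $2$. Each of the first two lies in one of our submodules. The third is even,
unimodular and isotropic, so it is a hyperbolic plane, and is the sum of its two isotropic
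sublattices. Therefore $\Lambda\otimes\mathbb Z_2$ is the sum of its intersections with the two
submodules. Reducing modulo $2$ gives $\Lb=U\oplus U'$, with $U$ and $U'$ totally singular
and $K'$-invariant, and with $\lambda\in U$, $\lambda'\in U'$.

The submodule $U'\cap\lambda^\perp$ is $\bar E$ or $\bar F$. But $\bar E$ is preserved by $K$,
and by no $y_d$ with $d\ne0$, so it is not preserved by $K'$. This proves (1).

(2) By $(*)$ there is a core $X$ with image $K'$ and $X\cap Q_a\le\gen a$. It lies in $H_b$ or
$H_c$, say $H_b$. If $X$ were simple, its image in $O_bD_K/\gen bE\cong\cG{:}K$ would be a
complement lifting the non-zero class of $H^1(K,\cC)$, contrary to Lemma~\ref{coh}. So
$X\cong\SL_2(23)$, with centre $\gen a$. Now conjugate by $\Sigma$, noting that $Z$
centralizes $X$.

(3) The subgroup $FZ/Z$ of $O_a/Z$ is preserved by $K'$, and by no $y_d$ with $d\ne0$. So it
is not preserved by $K$, and the $K$-module $O_a/Z$ is uniserial, with socle $\cC^*$. By
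Lemma~\ref{coh}, the map $H^1(K,O_a/Z)\to H^1(K,\cC)$ is zero. If $D_K$ were split, then
$X_{ab}Z/Z$ would define a class with non-zero image. This deals with $K$, and so with $M_{24}$.

If $D_{M_{23}}$ normalized $FZ$, then $M_{23}$ would preserve $\bar F=(\bar F+\gen\lambda)\cap\Lb_0^\perp$, and
so both subspaces in (1). By $(*)$, since $M_{23}$ has trivial multiplier, there would be a core
$M_{23}$ in $OD$. As $H^1(M_{23},\cC)=0$, it would lie in $Z\times D_{M_{23}}$, contradicting
the fact that $D_{M_{23}}$ is non-split.
\end{proof}

We can now list the cores $L$ in $N(Z)$. They all lie in $OD$, and centralize $Z$. Let $Y$ be
the image of $L\cap O$ in $\cC\otimes W$. Note that $ZE$ is the Frattini subgroup of $O$, so
$O\le L$ if $Y=\cC\otimes W$. This gives the four cores with a normal subgroup $O$. Assume
from now on that $Y$ is proper.

\subsection*{Soluble cores}
Here $L=Q{:}P$ with $Q=[Q,P]\le O$. If $Y=0$ then $Q=1$ or $E$, and $L$ is fixed by
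$\Gamma$. If $Y=O_a/ZE$ then $Q\le[Q_a,P]$, so $Q=F$ or $[Q_a,P]$. The stabilizer is then
$11\times D_8$.

The irreducible $P$-submodules of $\cC\otimes W$ form the projective line over
$\mathrm{End}_P(\cC)=\FF_{2^{11}}$, and we have dealt with its three rational points. For any
other point, $Y$ consists of the images of the $x_dy_{\mu d}$, where
$\mu\in\FF_{2^{11}}\setminus\FF_2$. Modulo $Z$, the commutator map on $Y$ is
$(d,e)\mapsto d\cap\mu e+\mu d\cap e$. Extend scalars, and take a basis of eigenvectors
$d_i$ for $\mu$, with the distinct eigenvalues $\mu^{2^i}$. The value of the map on $(d_i,d_j)$ is
$(\mu^{2^i}+\mu^{2^j})\,d_i\cap d_j$, which is non-zero for some $i\ne j$. Hence $E\le Q$.
As $d$ and $\mu d$ are independent for $d\neq0$, we also get $[E,Q]=Z$. So $Q$ is the full
preimage of $Y$.

The group $\Gamma/Z=11\times S_3$ acts on the line by field automorphisms and $\PGL_2(2)$. It is
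semiregular on the $2046$ irrational points, since its elements of prime order fix only
points defined over $\FF_4$. Thus we obtain $2046/66=31$ classes, each with $N(L)=L$.

\subsection*{Insoluble cores}
Let $G$ be the image of $L$ in $M_{24}$. Then $L$ contains $23{:}11$, so $N(L)/L$ is
$N_\Sigma(L)/(L\cap\Sigma)$. As $G$ is absolutely irreducible on $\cC$, we may assume that
$Y=0$ or $Y=O_a/ZE$.

If $Y=0$, then $LZE$ is $Z\times D_G$ or some $H_u$. In the first case $L=D_G$, by
Lemma~\ref{split}(3), and $\Sigma$ normalizes $L$. In the second, suppose that $L\cap ZE\le Z$.
There are just two complements containing $P$ in $H_u/Z$, so $L$ is one of the $X_{uv}$, and
$N_\Sigma(L)=Z$. Otherwise $E\le L$, and $L$ is the core of $LZ=H_u$. It then contains both
groups $X_{uv}$, so $L=H_u\cong2^{13}.K$, and $N_\Sigma(L)\cong D_8$.

Now let $Y=O_a/ZE$. Then $LO_a$ is $O_aD_G$ or $O_aH_b$, by Lemma~\ref{comp}. Suppose first
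that $E\le L$, so that $[Q_a,P]\le L$. This subgroup maps to $\Lb_0^\perp$, so it is normalized by
$L$ only if $G=M_{23}$. In that case $L$ acts on $C_{Q_a}(P)$, and centralizes it because $P$
does, so $L$ is the centralizer $2^{1+22}.M_{23}$ of $C_{Q_a}(P)$ in $O_aD_G$. In the other
cases $L$ is $O_aD_K$, $O_aH_b$ or $O_aD$. All four groups are normalized by $C_\Sigma(a)$.

Suppose finally that $E\not\le L$. Then $L$ normalizes $FZ$, so $LO_a=O_aH_b$ by
Lemma~\ref{split}(3). There are two complements containing $P$ in
$O_aH_b/FZ\cong\cC^*{:}K$, and their preimages are $FZX_{ba}$ and $FZX_{bc}$. So $L$ is the
core of one of these groups. By Lemma~\ref{split}(1), the group $X_{ba}$ normalizes $F\gen a$, and
$[s,X_{ba}]\le F\gen a$. Therefore $s$ normalizes the first group, and hence also the second.
The core of the first is $F\gen aX_{ba}\cong2^{12}.K$. The second contains both $X_{bc}$ and
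$X_{bc}^s=X_{cb}$, so it is itself a core, of shape $2^{13}.K$. In both cases
$N_\Sigma(L)=C_\Sigma(a)$.

\section{The prime $23$}
The other maximal subgroups of order divisible by $23$ are $C(a)=2^{1+24}\udot\Co_1$,
$3\udot\Fi_{24}$ and $2\udot\BB$.

In $\Co_1$ the normalizer of $P$ is $23{:}11$. So $P$ lies in one conjugate of each of the maximal
subgroups $2^{11}{:}M_{24}$, $\Co_2$ and $\Co_3$, namely the stabilizers of the three vectors
of $\Lb_0$. In the last two, the only maximal subgroup containing $P$ is our $M_{23}$. Hence a
core $L\le C(a)$ which is not in $N(Z)$ has image $\Co_2$, $\Co_3$ or $\Co_1$.

The preimage of $M_{23}$ in $L$ contains $E$, by Section~\ref{sO}. So $L\cap Q_a$ involves the unique
non-trivial composition factor of $\Lb$, and contains $[Q_a,P]$. It contains it properly, as $L$
does not preserve $\Lb_0$. If the image is $\Co_1$, then $L=C(a)$. Otherwise $L$ centralizes the
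group of order $4$ in $Q_a$ which lies over its fixed vector. It is then the full centralizer
$[2^{24}].\Co_2$ or $[2^{24}].\Co_3$ of this group, and $N_\Sigma(L)=C_\Sigma(a)$.

The maximal subgroups of order divisible by $23$ in the remaining groups are as follows.
\begin{itemize}
\item In $\Fi_{24}'$: $\Fi_{23}$ and $2^{11}\udot M_{24}$.
\item In $\BB$: $\Fi_{23}$, $47{:}23$ and $2^{1+22}\udot\Co_2$.
\item In $\Fi_{23}$: $\PSL_2(23)$ and $2^{11}\udot M_{23}$.
\end{itemize}
The three $2$-local subgroups give cores lying in conjugates of $C(a)$. Both copies of $\Fi_{23}$ give the
factor of $S_3\times\Fi_{23}$. Its subgroup $\PSL_2(23)$ is not normalized by $\Sigma$, since it would
then centralize $Z$, and Section~\ref{sO} shows that $N(Z)$ has no subgroup $\PSL_2(23)$. This
completes Table~\ref{t2}.

\section{The subgroup $2^{5+10+20}.(S_3\times\PSL_5(2))$}\label{sR}
Now let $p=31$, so that $C(P)=P\times\Sigma$ with $\Sigma\cong S_3$, and $C(\Sigma)\cong\Th$. We use the
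following facts from \cite{MSh}.

There is a subgroup $A\cong2^{10}$, called an ark, with $N(A)=Q_A.\Omega_{10}^+(2)$. Here $A=Z(Q_A)$
is the natural module, $S=Q_A/A$ is a half-spin module, and commutation induces the usual pairing
$S\times S\to A$. Each totally singular subspace of $A$ is $2B$-pure, and lies in $Q_u$ for
each of its involutions $u$. Its four-groups are conjugate to the group $Z$ of
Section~\ref{sO}. For $V$ in one of the two classes of totally singular $5$-spaces,
$N(V)=R.(S_3\times\PSL_5(2))$, where $|R|=2^{35}$.

We may take $P\le N(A)$. Then $A=V\oplus V^*$, where $V$ is as above and both summands are
$P$-invariant and totally singular. By coprime action, $\Sigma\le N(V)$ and $C_R(P)=1$. Also
$C_{Q_A}(P)=\gen t$, for a $2A$-involution $t\in\Sigma$. The group $N(V)\cap N(A)$ has index $3$ in
$N(V)$, and its largest normal $2$-subgroup is $R\gen t=Q_A.\ex2V$.

Let $\theta\in\Sigma$ have order $3$. Then $C_{N(V)}(\theta)=\gen\theta\times\Delta$, where
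$\Delta\le\Th$ contains $V$ and has a quotient $\PSL_5(2)$. So $\Delta$ is the non-split Dempwolff group
$V\udot\PSL_5(2)$, which is maximal in $\Th$, and $\theta$ is fixed-point-free on $R/V$. Every
composition factor of $R/V$ therefore has even multiplicity. This determines which half-spin module we have:
$$S=\ex0V\oplus\ex2V\oplus\ex4V,\qquad \ex4V\cong V^*,$$
where $\ex0V$ is spanned by the image of $t$. The stabilizer of this spinor is the stabilizer of
$V^*$, so $\Delta$ maps onto the Levi subgroup preserving $V$ and $V^*$. The non-zero
components of the pairing are the wedge products $\ex0V\times\ex4V\to V^*$ and $\ex2V\times\ex2V\to V^*$,
and the contraction $\ex2V\times V^*\to V$.

\begin{lemma}\label{bil}
Let $U$ be $V$ or $V^*$. The only non-zero $\PSL_5(2)$-invariant bilinear maps
$\ex2U\times\ex2U\to\ex4U$ and $\ex2U\times U^*\to U$ are the wedge product and the contraction.
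There are none $\ex2U\times\ex2U\to\ex3U$ or $\ex2U\times\ex3U\to\ex4U$.
\end{lemma}
\begin{proof}
Identify $U^*$ with $\ex4U$, and decomposable vectors with subspaces. In each case the pairs of
subspaces in general position form one orbit, and span the tensor product. So the map is determined by
one value, which is fixed by the stabilizer of a pair. For dimensions $(2,2)$ this stabilizer is
$2^4{:}(S_3\times S_3)$, which fixes one non-zero vector of $\ex4U$ and none of $\ex3U$. For $(2,3)$ it is
$S_3\times\PSL_3(2)$, which fixes none of $\ex4U$. For $(2,4)$ the only non-zero fixed vector of $U$
is the one in the intersection.
\end{proof}

Let $R_1$ be the normal subgroup of $N(V)$ generated by the three conjugates of $A$. Then
$$R/R_1\cong\ex2V\otimes W,\qquad R_1/V\cong V^*\otimes W.$$
As $R\gen t/Q_A$ has no factor $V^*$, we have $R_1\le Q_A$. So each conjugate of $A$ is central in $R_1$,
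and $R_1$ is elementary abelian.

The commutator maps $R/R_1\times R/R_1\to R_1/V$ and $R/R_1\times R_1/V\to V$ are non-zero, as we see in
$Q_A$. By Lemma~\ref{bil}, the first is the wedge product tensored with the unique non-zero
$S_3$-invariant product on $W=\FF_4$, namely $\alpha\cdot\beta=\bar\alpha\bar\beta$. The second is
the contraction tensored with the symplectic form on $W$.

Write $[i]$ for the irreducible $\FF_2P$-module on which a fixed generator has an eigenvalue $\zeta^i$,
where $\zeta\in\FF_{32}$ is chosen so that $V=[1]$. Then
$$\ex2V=[3]+[5],\qquad V^*=[15],\qquad\ex2V^*=[7]+[11].$$
Let $\sigma$ be the Frobenius map of $\FF_{32}$. Choose an eigenbasis $e_0,\dots,e_4$ of
$V\otimes\FF_{32}$ with $e_i^\sigma=e_{i+1}$, and write $e_{ij}=e_i\wedge e_j$, and so on.

A $P$-invariant subgroup $Q\le R$ determines three subspaces $X,Y,M$ of $W'=W\otimes\FF_{32}$. They
are defined by saying that $e_{01}\otimes X$, $e_{02}\otimes Y$ and $e_{0123}\otimes M$ are eigenspaces of $P$
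in the sections $QR_1/R_1$ and $(Q\cap R_1)V/V$, after extending scalars. The three ways of factorizing $e_{0123}$
show that
\begin{equation}\label{closed}
X\cdot X^{\sigma^2}+Y\cdot Y^\sigma+X^\sigma\cdot Y^{\sigma^3}\subseteq M.
\end{equation}
Conversely, suppose that \eqref{closed} holds. The preimage of $(X,Y)$ in $R$ is then abelian modulo the preimage
of $M$ in $R_1$, so this quotient has a unique $P$-invariant complement to its $[15]$-part. Hence there is exactly one
$Q\ge V$ with this triple.

Since $W'\cong\FF_{1024}$, we may label its $1$-spaces, or \emph{points}, by
$\FF_{1024}^\times/\FF_{32}^\times\cong\mathbb Z/33$. Then
$$x\cdot y=-x-y,\qquad x^\sigma=-2x,\qquad x^t=-x,\qquad x^\theta=x\pm11.$$
The rational points, that is those fixed by $\sigma$, are the multiples of $11$. For points $x,y$, the three terms of
\eqref{closed} are $-5x$, $y$ and $2x+8y$. The solutions of \eqref{closed} are therefore as follows.
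\begin{itemize}
\item $X$, $Y$ and $M$ are all zero.
\item $M$ is a point $m$, while $X$ is zero or the point $13m$, and $Y$ is zero or the point $m$.
\item $M=W'$, and $X$ and $Y$ are arbitrary.
\end{itemize}

Next suppose that $V\not\le Q$, so that $Q\cap V=1$. If $X$ and $Y$ are zero, then each $M$ gives exactly one
$Q$, inside $R_1$. If not, then $M$ is non-zero, and the second commutator map must vanish on $Q$. Thus $X$ is
orthogonal to $M^\sigma$ and $M^{\sigma^2}$, and $Y$ is orthogonal to $M^\sigma$ and $M^{\sigma^3}$. It follows that $M$ is a
rational point, and each of $X,Y$ is zero or equal to $M$.

All these cases occur. For we may assume that $M$ is the point fixed by $t$, which corresponds to $V^*$. The
preimage of $\ex2V$ in $Q_A$ then has the triple $(M,M,M)$, and is abelian modulo $V^*$. So each of the three
triples gives exactly one $Q$ not containing $V$.

The stabilizer of $V$ in $\Gamma$ is $\Gamma_V=5\times\Sigma$, with the $5$ acting as $\gen\sigma$. It has an orbit of length $3$ on the
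rational points, and is regular on the other $30$. On ordered pairs of points it has orbits of lengths $3$ and
$6$, and $36$ regular orbits. The numbers of orbits on non-trivial $Q$, sorted by stabilizer, are therefore:
$$\begin{array}{ll|cccc}
&&5\times S_3&10&5&1\\\hline
V\le Q:&M\text{ zero}&1\\
&M\text{ a point}&&4&&4\\
&M=W',\text{ neither of $X,Y$ a point}&4\\
&M=W',\text{ one of $X,Y$ a point}&&4&&4\\
&M=W',\text{ both $X,Y$ points}&&1&1&36\\
V\not\le Q:&X,Y\text{ zero}&1&1&&1\\
&\text{otherwise}&&3\\\hline
\text{Total}&&6&13&1&45
\end{array}$$

An insoluble core $L$ in $N(V)$ lies in $R\Delta$ and maps onto $\PSL_5(2)$, since $31{:}5$ is the only
maximal subgroup of that group containing $P$. Applying Lemma~\ref{comp} to $R/R_1$ and then to $R_1/V$
gives $\Delta\le LV$. As $\Delta$ is non-split, $V\le L$. So $L=Q\Delta$, where the triple of $Q$ has
$X=Y$, and $X$ and $M$ are defined over $\FF_2$.

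Up to the action of $\Sigma$ there are six such solutions of \eqref{closed}, with
$|Q|=2^5,2^{10},2^{15},2^{20},2^{25},2^{35}$. Each $Q$ is $\Delta$-invariant: five are contained in $R_1$ or
contain it, and the other is the preimage of $\ex2V$ in $Q_A$. Those of order $2^5$, $2^{15}$ and $2^{35}$ are
normalized by $\Sigma$, and the others by a subgroup of order $2$ only.

\section{The subgroup $2^{10+16}.\Omega_{10}^+(2)$}\label{sT}
The maximal subgroups of $\Omega_{10}^+(2)$ containing $P$ are the stabilizers of $V$ and $V^*$. It remains to
consider the preimage $T\Delta$ of the second, where $T=Q_A.\ex2V^*$. The quotient $\ex2V^*$ acts on $S$ by
contractions $\ex4V\to\ex2V\to\ex0V$, and on $A$ by the contraction $V\to V^*$.

The map $g\mapsto[t,g]$ induces a $P$-homomorphism $T/A\to A/V^*$. This is trivial, since $T/A$ has no factor
$[1]$. So $g\mapsto[t,g]$ is a homomorphism from $T$ onto $V^*$. Its kernel $T_0=C_T(t)$ has order $2^{31}$, and
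has a series with factors $Z_0=\gen tV^*$, $V$, $\ex2V$ and $\ex2V^*$. By its order, $T_0\Delta/\gen t$ is the maximal
subgroup $[2^{30}].\PSL_5(2)$ of $\BB$. It is therefore the normalizer of $Z_0/\gen t$, and $C(Z_0)=T_0$.

By Lemma~\ref{bil} with $U=V^*$, the group $T_0/\gen tA$ is abelian, and hence elementary abelian. So
$T_0/A$ is extraspecial of order $2^{21}$, and its commutator form pairs $[3]$ with $[7]$, and $[5]$ with $[11]$.

\begin{lemma}\label{wedge}
The commutator map of $T_0/Z_0$ is the wedge product $\ex2V^*\times\ex2V^*\to V$.
\end{lemma}
\begin{proof}
The map vanishes on $\ex2V\times\ex2V$, by the description of $Q_A$. By Lemma~\ref{bil} it then factors
through $\ex2V^*\times\ex2V^*$, and it is enough to show that it is non-zero.

Choose a four-group in $V^*$, and use for it the notation $Z$, $a$, $b$, $E$, $x_d$, $y_d$ of
Section~\ref{sO}. The coset $tV^*$ consists of conjugates of $t$. A $2A$-element commuting with $a$, whose
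product with $a$ is in $2A$, lies in $Q_a$, and similarly for $b$. Hence $Z_0\le Q_a\cap Q_b=ZE$.

The elements of $ZE\setminus Z$ are in $2A$ or $2B$ according as they map to duads or sextets in $\cC^*$. Thus $Z_0/Z$
consists of zero, seven sextets and eight duads. The sum of any two of these duads is a sextet, so they are
disjoint. They form an affine $3$-space, whose lines give four tetrads of each of the seven sextets. The other two
tetrads of each sextet partition the octad $\mathcal O$ which is disjoint from all eight duads.

Take two skew lines in the affine space. Add to each of the corresponding tetrads a tetrad in $\mathcal O$ from the same
sextet. This gives octads $d$ and $e$ which meet all eight duads evenly, so $x_d,y_e\in C(Z_0)=T_0$. Now $d\cap e$ is
the intersection of two tetrads in $\mathcal O$ from different sextets. It has even size, so it is a duad in
$\mathcal O$. Therefore $[x_d,y_e]\notin Z_0$.
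\end{proof}

Let $Q=[Q,P]$ be a subgroup of $T$. If $Q\le Q_A$ then $Q\le R$, so assume that $Q\not\le Q_A$. Then $Q\cap T_0$ has a
factor $[7]$ or $[11]$, and the wedge product is non-zero on each of these. By Lemma~\ref{wedge} we have $V\le Q$.
Hence $[V,Q]=V^*$, and $A\le Q$.

If $Q\le T_0$, then $Q$ is determined by its set of non-trivial factors in $T_0/A$. This can be any subset of
$\{[3],[5],[7],[11]\}$ which meets $\{[7],[11]\}$. Of these twelve subsets, seven contain a dual pair, and then
$t\in Q$. For the other five, $t\notin Q$.

If $Q\not\le T_0$, then $Q$ covers the summand $\ex4V$ of $S$. Contracting this with $[7]$ or with $[11]$ gives all of
$\ex2V$, and then $\ex0V$. So $Q_A\le Q$, and there are three possibilities, all containing $t$.

As $[V,Q]=V^*$, each of these fifteen groups has stabilizer $5\times\gen t$ in $\Gamma_V$, and no two are conjugate under
$\Gamma_V$. They give five cores for which the stabilizer modulo $N_L(P)/P$ has order $10$, and ten for which it has order $5$.

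Before turning to the insoluble cores, we show that $N(A)/A$ does not split over $S$. Otherwise there would be a
$P$-invariant subgroup $Q\le R$ with $Q\cap Q_A=A$ and $QQ_A=R\gen t$. For this group $M$ is the point fixed by $t$, so
\eqref{closed} forces $Q\le Q_A$, which is absurd. By Gasch\"utz's theorem, $T\Delta/A$ does not split over $S$ either.

Now let $L$ be an insoluble core in $N(A)$ which is not in $N(V)$. By Lemma~\ref{comp}, its image in $\Omega_{10}^+(2)$
contains the whole stabilizer of $V^*$. The argument above, applied to $[L\cap T,P]$, shows that $A\le L$. The submodule
$(L\cap Q_A)/A$ of $S$ is non-zero, because the extension is non-split. So if $L$ maps onto $\Omega_{10}^+(2)$ then $L=N(A)$.

Otherwise the submodule is $\ex0V$, $\ex0V\oplus\ex2V$ or $S$. In the first case, $(L\cap T)/A$ is an elementary abelian
subgroup of $T_0/A$, with factors $\ex0V$ and $\ex2V^*$. It is their direct sum, since $H^1(\PSL_5(2),\ex2V)=0$. Hence $L$
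has a quotient $2.\PSL_5(2)=2\times\PSL_5(2)$, which is impossible for a core. In the second case $L\cap T=T_0$, and
$L=T_0\Delta$ by Lemma~\ref{comp}. In the third, $L=T\Delta$. Both these groups contain $5\times\gen t$, which is their stabilizer in $\Gamma_V$.

\section{The prime $31$}
We first check that there is no fusion in $\Gamma=15\times\Sigma$ beyond that in $\Gamma_V$. Our lists show that
every minimal non-trivial subgroup $Q=[Q,P]$ of $R$ or $T$ has type $[1]$ or $[15]$. The elements of $\Gamma$ outside
$\Gamma_V$ carry this pair of types to $[5],[11]$ or to $[7],[3]$. Every core $L\ne P$ found in the last two sections has
$[O_2(L),P]\ne1$. So no such element carries one of these cores to another, or to itself. We therefore have $6$, $18$, $11$
and $45$ classes of cores $Q{:}31$, and nine insoluble ones, as in Table~\ref{t3}.

The other maximal subgroups of $\MM$ of order divisible by $31$ are $2\udot\BB$, $S_3\times\Th$ and
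$5^{3+3}\udot(2\times\PSL_3(5))$. Those of $\BB$ are $\Th$, $[2^{30}].\PSL_5(2)$, $5^3\udot\PSL_3(5)$ and $\PSL_2(31)$.
Those of $\Th$ are $\Delta$ and $31{:}15$.

No element of order $16$ in $\MM$ powers to class $2A$, so the preimage of $\PSL_2(31)$ in $2\udot\BB$ is
$2\times\PSL_2(31)$. The simple group is not in $\Th$, so this is its full normalizer. Its only proper core is $P$.

In the $5$-local subgroup, $J=5^{3+3}$ is special \cite{odd}, and $P$ is irreducible on $Z(J)$ and $J/Z(J)$. So a core meets
$J$ in $1$, $Z(J)$ or $J$, and its image is $P$ or $\PSL_3(5)$. The involution commuting with $P$ inverts $J/Z(J)$, and its
centralizer in this subgroup is the preimage of the non-split subgroup $5^3\udot\PSL_3(5)$ of $\BB$. By Lemma~\ref{comp}, an insoluble
core not containing $J$ lies in this centralizer, and so is $5^3\udot\PSL_3(5)$. We obtain four cores besides $P$. Each has normalizer
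inside $N(Z(J))$, and has stabilizer $3\times2$ in $\Gamma$. This completes Table~\ref{t3}.

\section{Proof of the theorem}
It remains to count. The groups $2^2$, $S_3$, $D_8$, $3{:}4$, $5{:}4$, $2\times S_3$, $3\times S_3$, $S_4$ and $S_5$ have
respectively $5$, $4$, $8$, $6$, $6$, $10$, $9$, $11$ and $19$ classes of subgroups. A direct factor of prime order, coprime to the order of the other
factor, doubles the number. The subgroups of $S_5$ with a quotient of order $3$ are $3$, $6$ and $A_4$, and in each case the normalizer
inverts this quotient. By Goursat's lemma, $3\times S_5$ has $2\cdot19+3=41$ classes of subgroups, and $9\times S_5$ has
$3\cdot19+2\cdot3=63$. This gives the columns $h$, and hence the numbers in the theorem, whose sum is $625$.

The tables also show which classes have been counted more than once. The Monster is counted eight times, and $2\udot\BB$ four times.
Nine classes are counted twice: the four between $\Th$ and $S_3\times\Th$, and
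$$3\udot\Fi_{24}',\quad3\udot\Fi_{24},\quad47{:}23,\quad2\times47{:}23,\quad59{:}29.$$
The total is therefore $625-7-3-9=606$.

A subgroup has a section $\PSU_3(8)$ exactly when its core for the prime $19$ has one. That core is then $\PSU_3(8)$, $\HN$, $\Th$,
$2^2\udot{}^2E_6(2)$, $2\udot\BB$ or $\MM$. Each of these contains $\PSU_3(8)$, and they account for $41+6+4+4+1+1=57$
classes. If $H/J\cong\PSU_3(8)$, then the core $L$ of $H$ maps onto $H/J$. So $L\cong\PSU_3(8)$ and $H=J\times L$, which proves (1).
A quasisimple subgroup of order divisible by $p$ is a $p$-core, so (2) can be read from the tables. \qed

The same strategy applies in principle to $p=17$, but we have not completed that case. In particular, we have not decided whether the socle of the
maximal subgroup $\PGL_2(17)$ of $\BB$ lies in a conjugate of $2^{9+16}.\mathrm{PSp}_8(2)$.

\end{document}
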